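\documentclass[pra,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Damping law and polarization instability of a relativistic
electromagnetic wave that creates electron-positron pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The backreaction of Schwinger pairs on a circularly polarized wave in a
plasma is treated analytically in the Boltzmann-Vlasov model of Bulanov,
Fedotov and Pegoraro, at relativistic amplitude. Every solution is proved
to decay as the inverse logarithm of time. For a slowly damped wave the
field, the frequency and the pair density are obtained, with error bounds,
from one linear integral equation that does not contain the production
rate. Circular polarization is proved to be unstable: the pairs gather in
two bunches and drive an elliptic polarization whose axes do not precess.
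The growth rate is found explicitly. For a weak field with a large vector
potential, the circular stage ends when the field has fallen to between
$55\%$ and $69\%$ of its initial value.
\end{abstract}

\maketitle

\section{Introduction}

An electric field that approaches $E_S=m^2/e\approx1.3\times10^{16}$ V/cm
creates electron-positron pairs from the vacuum \cite{Schwinger}. The pairs
take energy from the field and carry a current, so that the field and the
particles have to be evolved together. A kinetic equation with a Schwinger
source was introduced for this purpose in the theory of nuclear collisions
\cite{Matsui}, and was compared with mean-field quantum electrodynamics in
Ref.~\cite{Kluger}.

A plane wave creates no pairs in vacuum, but it does so in a plasma
\cite{ssbul}. Bulanov, Fedotov and Pegoraro \cite{BFP} applied the kinetic
model to a circularly polarized wave of this kind. Their numerical solutions
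show that the wave is damped, that its frequency rises and that its
polarization becomes elliptic, while the pairs form two bunches in momentum
space. They attributed the change of polarization to unequal damping of the
two field components. Their analytical solutions, however, are linearized in
the dimensionless vector potential $a$, whereas the source term requires
$a\gg1$. In the case of slow damping they also hold the production rate
constant, which gives exponential decay with unchanged polarization.

Later work on Schwinger backreaction has dealt mostly with fields of fixed
direction. Damped oscillations of rising frequency were computed numerically
in a two-fluid approximation \cite{Ruffini,Benedetti} and in the
Dirac-Heisenberg-Wigner formalism \cite{Brodin}. Analytical damping laws were
derived for models of pair injection in pulsar discharges \cite{pulsar} and
for linear waves in an ionizing medium \cite{ionization}. For rotating fields,
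pair spectra were calculated with the field prescribed \cite{Blinne}, and
depletion by radiative cascades was simulated \cite{Beverido}. We are not aware
of a derivation of the damping law of the relativistic wave of Ref.~\cite{BFP},
or of a stability theory for its polarization.

In the present paper we give both, keeping the relativistic nonlinearity, the
exponential dependence of the rate on the field and the full momentum
distribution of the created particles. We show that the damping is logarithmic
for all initial data. We solve the problem of slow damping, with a proof of
accuracy. We also show that the change of polarization is an instability which
persists however slow the damping is, and we find its growth rate and the field
at which it ends the circular stage.

Sections \ref{wave} and \ref{kin} describe the wave and the kinetic model.
Section \ref{arb} treats an arbitrary production rate. The slowly damped wave
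is studied in Sec.~\ref{slow}, and its ultrarelativistic limit in
Sec.~\ref{ultra}. Conclusions are drawn in Sec.~\ref{concl}. The Appendix
contains the proof of the error bounds and of the instability.

\section{Circularly polarized wave in a pair plasma}\label{wave}

We put $\hbar=c=1$ and $e^2=\alpha$. Time is measured in units of $1/m$,
momenta in units of $m$, the electric field in units of $E_S$ and the vector
potential in units of $m/e$. The density is described by $N=\omega_p^2/m^2$,
where $\omega_p^2$ is $8\pi e^2/m$ times the number of pairs per unit volume.

As in Refs.~\cite{ssbul,BFP}, we work in the frame that moves with the group
velocity of the wave. There the magnetic field vanishes, and
$\mathbf E=-\dot{\mathbf a}$ is homogeneous and transverse. The initial plasma
is cold. It has density $N_0>0$, zero transverse canonical momentum and a
constant longitudinal momentum $p_{\Vert0}$. With
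$\gamma=(1+p_{\Vert0}^2)^{1/2}$, and without pair creation,
$\ddot{\mathbf a}=-N_0\mathbf a/(\gamma^2+|\mathbf a|^2)^{1/2}$. We identify the
transverse plane with the complex plane. The circularly polarized wave
\cite{AP} is then
\begin{equation}\label{cp}
\mathbf a=a_0e^{i\Omega_0t},\qquad
\Omega_0^2=\frac{N_0}{(\gamma^2+a_0^2)^{1/2}},\qquad E_0=a_0\Omega_0 .
\end{equation}

\section{Kinetic equation and backreaction}\label{kin}

In the model of Ref.~\cite{BFP} the pairs are born at rest with the Schwinger
rate. The positron distribution $\mathcal F$, normalized to $N$, and the field
obey
\begin{equation}\label{vlasov}
\partial_t\mathcal F+\mathbf E\cdot\partial_{\mathbf p}\mathcal F
=w\,\delta^3(\mathbf p),\qquad
\dot{\mathbf E}=-\int\frac{\mathbf p_\perp\mathcal F\,d^3p}{(1+p^2)^{1/2}}
-\frac{w\,\mathbf E}{|\mathbf E|^2},
\end{equation}
where
\begin{equation}
w=w(|\mathbf E|)=\kappa|\mathbf E|^2e^{-\pi/|\mathbf E|},\qquad
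\kappa=2\alpha/\pi^2 .
\end{equation}
The electrons have opposite transverse momenta. The last term in
Eq.~(\ref{vlasov}) is the polarization current. Its coefficient is fixed by
energy conservation.\footnote{Some coefficients in the final evolution equation
printed in Ref.~\cite{BFP} differ from ours. We use those that follow from its
source term and its energy balance.}

A positron born at time $t'$ has momentum $\mathbf a(t')-\mathbf a(t)$. Hence
the conduction current is a gradient, and Eqs.~(\ref{vlasov}) are equivalent to
\begin{gather}
\ddot{\mathbf a}+\frac{w}{|\dot{\mathbf a}|^2}\,\dot{\mathbf a}
+\nabla U(t,\mathbf a)=0,\label{main}\\
U(t,\xi)=N_0(\gamma^2+|\xi|^2)^{1/2}
+\int_0^tw(|\dot{\mathbf a}(t')|)\,[1+|\xi-\mathbf a(t')|^2]^{1/2}dt'.
\label{U}
\end{gather}
The vector potential thus moves like a particle in a strictly convex well,
which it builds along its own path. Since $\partial_tU(t,\mathbf a)=w$, the
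energy
\begin{equation}
H=\tfrac12|\mathbf E|^2+U(t,\mathbf a)
\end{equation}
is conserved. It follows that $|\mathbf E|^2\le2H$, $N\le H$ and
$|\mathbf a|\le R\equiv H/N_0$. Equations (\ref{main}) and (\ref{U}) form a
locally Lipschitz differential equation for $(\mathbf a,\dot{\mathbf a},U)$, with
$U$ in $C^2$ of a disc of radius $R+1$. By these bounds its solution is unique
and exists for all $t\ge0$.

\section{Damping at an arbitrary production rate}\label{arb}

Here $\mathbf a(0)$ and $\dot{\mathbf a}(0)$ are arbitrary, but not both zero.
Let $\mathbf a_c(t)$ be the point where $U(t,\cdot)$ is least, so that
$|\mathbf a_c|\le R$. We define an envelope $\mathcal E\ge|\mathbf E|$ and a
root-mean-square field $E_T$ by
\begin{equation}
\tfrac12\mathcal E^2(t)=H-U(t,\mathbf a_c(t)),\qquad
E_T^2=\frac1T\int_0^T|\mathbf E|^2dt,
\end{equation}
and write $\mathcal E_0=\mathcal E(0)$.

\begin{theorem}\label{th1}
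The envelope is nonincreasing, and $N(t)$ tends to a limit not exceeding
$N_0+\mathcal E_0^2/2$. For $T>1/\kappa$, with $E_1=\pi/\ln(\kappa T)$,
\begin{gather}
w(E_T)\le\frac{\mathcal E_0^2}{2T},\qquad
{\rm Ei}\Big(\frac{\pi}{\mathcal E(T)}\Big)\le
{\rm Ei}\Big(\frac{\pi}{\mathcal E_0}\Big)+(1+2R)\kappa T,\label{b1}\\
\mathcal E^2(T)\le3E_T^2+\frac{4R}{T}
\Big(2\mathcal E_0+E_1+\frac{\mathcal E_0^2}{2E_1}\Big),\label{b2}
\end{gather}
where ${\rm Ei}$ is the exponential integral. In particular, as $T\to\infty$,
\begin{equation}\label{log}
\frac{\pi}{\sqrt3}-o(1)\le E_T\ln T\le\pi+o(1),\qquad
\pi-o(1)\le\mathcal E(T)\ln T\le\sqrt3\,\pi+o(1).
\end{equation}
\end{theorem}

\begin{proof}
Since $\nabla U=0$ at $\mathbf a_c$, we have the exact balance
\begin{equation}\label{bal}
\mathcal E\dot{\mathcal E}=-w\,(1+|\mathbf a-\mathbf a_c|^2)^{1/2}.
\end{equation}
Hence $\int_0^\infty w\,dt\le\mathcal E_0^2/2$, which bounds $N$. The rate $w$ is
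a convex function of $|\mathbf E|^2$, so Jensen's inequality gives the first
bound in (\ref{b1}). Equation (\ref{bal}) also gives
$\mathcal E\dot{\mathcal E}\ge-(1+2R)w(\mathcal E)$. For $y=\pi/\mathcal E$ this
reads $e^y\dot y/y\le(1+2R)\kappa$, and integration gives the second bound.

Put $\mathbf a_*=\mathbf a_c(T)$. The well is convex in $\xi$ and increases with
time. Therefore, for $t\le T$,
\[
(\mathbf a-\mathbf a_*)\cdot\nabla U(t,\mathbf a)\ge
U(t,\mathbf a)-U(T,\mathbf a_*)=\tfrac12[\mathcal E^2(T)-|\mathbf E|^2].
\]
Equation (\ref{main}) now yields the virial inequality
\[
\frac{d}{dt}[(\mathbf a-\mathbf a_*)\cdot\dot{\mathbf a}]\le
\tfrac32|\mathbf E|^2-\tfrac12\mathcal E^2(T)+\frac{2Rw}{|\mathbf E|}.
\]
The bracket on the left is at most $2R\mathcal E_0$ in modulus. The quantity
$w/|\mathbf E|$ is at most $E_1/T$ where $|\mathbf E|\le E_1$, and at most $w/E_1$
elsewhere. Integration over $[0,T]$ gives (\ref{b2}). Finally, (\ref{log})
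follows from these bounds and ${\rm Ei}(y)\sim e^y/y$.
\end{proof}

The wave is therefore damped completely, but only as $1/\ln t$. The exponential
decay obtained with a constant rate cannot persist.

\section{Slowly damped wave}\label{slow}

We now start from the wave (\ref{cp}) and introduce
$x=\mathbf a/a_0=re^{i\theta}$, $\tau=\Omega_0t$,
$v=|dx/d\tau|=|\mathbf E|/E_0$ and $V(\tau,\xi)=U(t,a_0\xi)/E_0^2$. The parameters
are
\begin{equation}\label{par}
\mu=\frac1{a_0},\qquad\mu_0=\frac\gamma{a_0},\qquad\lambda=\frac\pi{E_0},\qquad
\delta=\frac{\kappa a_0^2}{E_0}\,e^{-\lambda}.
\end{equation}
With $W(v)=v^2e^{-\lambda(1/v-1)}$ and $k(\xi)=(\mu^2+|\xi|^2)^{1/2}$,
Eqs.~(\ref{main}) and (\ref{U}) become
\begin{equation}\label{scaled}
\frac{d^2x}{d\tau^2}+\frac{\mu\delta W}{v^2}\frac{dx}{d\tau}+\nabla V(\tau,x)=0,
\qquad\partial_\tau V=\delta W\,k(\xi-x).
\end{equation}
Initially $x=1$, $dx/d\tau=i$ and
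$V=V_0(\rho)=(1+\mu_0^2)^{1/2}(\mu_0^2+\rho^2)^{1/2}$, where
$\xi=\rho e^{i\psi}$. The conserved energy is $\hat H=1/2+V_0(1)$. We follow the
evolution as a function of the number of created pairs,
\begin{equation}
s=\delta\int_0^\tau W\,d\tau'=(1+\mu_0^2)^{1/2}\,\frac{N-N_0}{N_0}.
\end{equation}
Thus $\delta$ is the initial increase of $s$ per radian of the wave phase. We
treat $\delta$ and $\lambda$ as independent. We shall also use the expansion
\begin{equation}
k(\xi-x)=\sum_{n=-\infty}^\infty k_n(\rho,r)\,e^{in(\psi-\theta)},\qquad
k_n=k_{-n}\ \text{real}.
\end{equation}

If the polarization stays circular, the pairs born during one period form a
ring. We therefore define a \emph{circular solution}, marked by bars, by
\begin{equation}\label{circ}
\bar V(s,\rho)=V_0(\rho)+\int_0^sk_0(\rho,\bar r(s'))\,ds',\qquad
\bar v^2=\bar r\,\bar V_\rho(s,\bar r),\qquad
\tfrac12\bar v^2+\bar V(s,\bar r)=\hat H .
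\end{equation}
The last two relations express force balance and energy conservation. The
frequency is $\bar\Omega=\bar v/\bar r$. Small radial oscillations have frequency
$\bar\nu\bar\Omega$, where
$\bar\nu^2=3+\bar r\bar V_{\rho\rho}/\bar V_\rho$ at $\rho=\bar r$.

Equations (\ref{circ}) become \emph{linear} when $\bar r$ is the independent
variable. Let $q=-\bar r\,ds/d\bar r$ and $K=k_0+\frac12\rho\,\partial_\rho k_0$.
Eliminating $\bar v$ and differentiating with respect to $r=\bar r$, we obtain
\begin{equation}\label{volt}
\frac{K(r,r)}r\,q(r)=\frac{3V_0'(r)+rV_0''(r)}2
+\int_r^1\partial_\rho K(r,r')\,q(r')\,\frac{dr'}{r'}
=\frac{\bar\nu^2\bar v^2}{2r}.
\end{equation}
The first equality is a Volterra equation of the second kind. Its source and
kernel are positive, because $V_0$ and $k_0$ are strictly convex, rotation
invariant functions of $\xi$. It thus has a unique solution on $0<r\le1$, this
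solution is positive, and $\bar\nu^2>3$. The production rate does not appear in
Eq.~(\ref{volt}). It enters only the time
\begin{equation}\label{time}
\bar\tau(s)=\int_0^s\frac{ds'}{\delta W(\bar v(s'))}.
\end{equation}

The stability of this solution is governed by the following quantities, all
taken at $\rho=r=\bar r$:
\begin{equation}\label{Gam}
\ell_n[f]=\frac1{\bar v^2}\Big(\frac{2f+\rho f_\rho}{\bar\nu^2-n^2}-f\Big),\qquad
\Gamma_n=\ell_n[k_n],\qquad
S=\frac1{\bar v^2}\sum_n\frac{2k_n+\rho\,\partial_\rho k_n}{\bar\nu^2-n^2}.
\end{equation}
Here $\ell_n[f]e^{in\theta}$ is the relative change of $|\mathbf E|$ forced by a
perturbation $f(\rho)e^{in\psi}$ of the well; see Eq.~(\ref{lin}) below. It is
the same response as that of a star to a weak bar in a galaxy \cite{BT}. The
change of $|\mathbf E|$ modulates the production rate, and the new pairs in turn
change the well. The gain of this loop is $\lambda\Gamma_n/\bar v$ per unit $s$.
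The coefficient $S$ controls the damping of free radial oscillations.
Differentiation of Eqs.~(\ref{circ}) shows that $\Gamma_0=d\ln\bar v/ds$.

We consider an interval $0\le s\le s_1$ on which the circular solution exists and
\begin{equation}\label{cond}
\bar\nu<2,\qquad S>0,\qquad\Gamma_0<0,\qquad
\Gamma_2>|\Gamma_n|\quad\text{for all }n\ne\pm2 .
\end{equation}
These conditions are verified in Sec.~\ref{ultra} for all sufficiently large
$a_0$. Put
\begin{equation}\label{eta}
\Lambda(s)=\int_0^s\frac{\Gamma_2}{\bar v}\,ds',\qquad
\eta(s)=\delta\,e^{\lambda\Lambda(s)} .
\end{equation}

\begin{theorem}\label{th2}
Fix $a_0$, $\gamma$ and $s_1$ such that (\ref{cond}) holds. There are positive
constants $\lambda_0$, $c$ and $C$, independent of $\lambda$ and $\delta$, with the
following property. If $\lambda\ge\lambda_0$, then as long as $s\le s_1$ and
$\eta(s)\le c/\lambda$ the exact solution of Eqs.~(\ref{scaled}) satisfies
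\begin{equation}\label{err}
|r-\bar r|+|v-\bar v|+\Big|\frac{d\theta}{d\tau}-\bar\Omega\Big|\le C\eta,\qquad
|\tau-\bar\tau|\le C\lambda\eta\,\bar\tau .
\end{equation}
Moreover, there is a complex amplitude $b(s)$ such that
\begin{gather}
\Big|\frac v{\bar v}-1-2\,{\rm Re}\,(be^{2i\theta})\Big|\le
C|b|\Big(e^{-\lambda s/C}+\frac1\lambda+\lambda\eta\Big),\label{ell}\\
\frac\eta C\le|b|\le C\eta,\qquad
\Big|\frac{d\arg b}{d\theta}\Big|\le C\lambda\delta .\label{grow}
\end{gather}
The constant $c$ may be decreased without changing $C$.
\end{theorem}

The proof is given in the Appendix. Equation (\ref{err}) shows that
Eqs.~(\ref{volt}) and (\ref{time}) give the damping and the frequency up-shift.
Equations (\ref{ell}) and (\ref{grow}) show that the polarization becomes
elliptic, with an axis ratio close to $1+4|b|$. The bound on $|b|$ is two-sided,
so that the instability does develop from exactly circular initial data. Its
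seed is the anisotropy left by the start of pair production.

A free relativistic ellipse precesses by a finite angle per period
\cite{Smetanin}. Here that motion is damped, and the axes of the growing ellipse
turn by only $O(\lambda\delta)$ per period. To leading order the production rate is
modulated by the factor $1+(2\lambda/\bar v)\,{\rm Re}\,(be^{2i\theta})$, so that the
pairs collect in two opposite bunches of canonical momentum. When $\eta$ reaches
$c/\lambda$, the depth of this modulation is bounded below independently of
$\lambda$ and $\delta$, and the ring picture ceases to be asymptotically exact. We
call this point the end of the circular stage.

\section{Ultrarelativistic wave}\label{ultra}

Let $a_0\to\infty$ at fixed $\gamma$ in Eqs.~(\ref{circ})--(\ref{Gam}). Then
$V_0=\rho$ and $k=|\xi|$. For $\rho\le r$, the binomial series gives
\begin{equation}
k_0(\rho,r)=r\sum_{j\ge0}c_j\Big(\frac\rho r\Big)^{2j},\qquad
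c_j=\binom{1/2}{j}^2 .
\end{equation}
At $\rho=r$ we have $k=2r|\sin[(\psi-\theta)/2]|$, and hence
\begin{equation}\label{kn}
k_n=-\frac{4r}{\pi(4n^2-1)},\qquad\rho\,\partial_\rho k_n=\tfrac12k_n,\qquad
K=\frac{5r}\pi .
\end{equation}
In terms of $\sigma=\ln(1/\bar r)$, for which $q=ds/d\sigma$, Eq.~(\ref{volt})
has no free parameters:
\begin{equation}\label{renew}
\frac5\pi q(\sigma)=\frac32+\int_0^\sigma Q(u)\,q(\sigma-u)\,du,\qquad
Q(u)=\sum_{j\ge1}2j(j+1)c_je^{-(2j-1)u}.
\end{equation}
Since $\sum_{j\ge0}(j+1)c_j=5/\pi$, its solution is given by the Laplace transform
\begin{equation}\label{laplace}
\int_0^\infty e^{-z\sigma}q\,d\sigma=\frac3{2z(z-1)}
\Bigg[\sum_{j\ge0}\frac{(j+1)c_j}{z+2j-1}\Bigg]^{-1}
\end{equation}
for large ${\rm Re}\,z$. The field follows from the force balance,
\begin{equation}\label{v2}
e^\sigma\bar v^2=1+\sum_{j\ge1}2jc_j\int_0^\sigma e^{-(2j-1)u}q(\sigma-u)\,du .
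\end{equation}

Write $X=\bar\nu^2$. Equations (\ref{volt}), (\ref{Gam}) and (\ref{kn}) give
\begin{equation}\label{rates}
q=\frac{\pi X\bar v^2}{10\bar r},\qquad
q\,\Gamma_n=\frac{2X}{5(4n^2-1)}\Big[1+\frac5{2(n^2-X)}\Big],\qquad
S=-\frac{10\,\bar r\cot\pi\bar\nu}{\bar v^2\,\bar\nu\,(4X-1)} .
\end{equation}
For $S$ we used partial fractions and
$\sum_n(\nu^2-n^2)^{-1}=(\pi/\nu)\cot\pi\nu$. In particular,
\begin{equation}\label{laws}
\frac{d\ln\bar v}{d\sigma}=1-\frac{2X}5,\qquad
\frac{d\ln\bar\Omega}{d\sigma}=2-\frac{2X}5,\qquad
\frac{d\Lambda}{d\sigma}=\frac{X(13-2X)}{75\,(4-X)\,\bar v}.
\end{equation}

Every term of the Neumann series of Eq.~(\ref{renew}) is nonnegative and
nondecreasing, and so is $q$. By Eq.~(\ref{v2}), $e^\sigma\bar v^2$ is then
nondecreasing. Its logarithmic derivative is $3-4X/5$. Together with convexity,
this gives
\begin{equation}\label{X}
3\le X\le15/4 .
\end{equation}
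Hence $3/2<\bar\nu<2$, $S>0$ and $\Gamma_0<0$. In units of
$4\bar r/(\pi\bar v^2)$, Eq.~(\ref{rates}) gives $\Gamma_2\ge7/30$,
$|\Gamma_1|\le1/12$, and $|\Gamma_n|<1/20$ for $|n|\ge3$. Finally,
$\Gamma_2/|\Gamma_0|=Z/[15(Z-20)]$ with $Z=X(13-2X)$. On the range (\ref{X}) we
have $165/8\le Z\le169/8$, so that
\begin{equation}\label{ratio}
\frac{169}{135}\le\frac{\Gamma_2}{|\Gamma_0|}=\frac{d\Lambda}{d(1/\bar v)}
\le\frac{11}5 .
\end{equation}
All the conditions (\ref{cond}) therefore hold in the limit.

They also hold for finite, sufficiently large $a_0$ on any fixed interval
$r_1\le\bar r\le1$ with $r_1>0$. Indeed, $|\partial_\rho k|\le1$ and
$0\le\partial_\rho^2k\le1/|\xi-x|$. The kernel $\partial_\rho K(r,r')$ is thus
bounded by ${\rm const}\times(1+|\ln(r'-r)|)$ uniformly in $\mu$, and it converges
uniformly away from $r'=r$. The Volterra operators converge in norm on
$C[r_1,1]$, as do the source and $K(r,r)$. Hence $q$, $\bar v$ and $\bar\nu$
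converge uniformly. By dominated convergence, $k_n$ and $\partial_\rho k_n$ at
$\rho=r$ converge uniformly in $r$ and $n$. The same is then true of $\Gamma_n$
and $S$, and the strict inequalities (\ref{cond}) persist.

Equations (\ref{laws}) and (\ref{X}) bound the ultrarelativistic up-shift in terms
of the damping alone. Returning to the field $E=E_0\bar v$, the frequency
$\Omega=\Omega_0\bar\Omega$ and the density, we find
\begin{equation}\label{shift}
\frac{E_0}E\le\frac\Omega{\Omega_0}\le\Big(\frac{E_0}E\Big)^4,\qquad
\text{and initially}\quad
\frac{d\Omega}\Omega=-4\,\frac{dE}E,\quad
\frac{dN}N=-\frac{3\pi}2\,\frac{dE}E .
\end{equation}

We can now locate the end of the circular stage. Take $r_1=e^{-4}$. In the limit
$a_0\to\infty$, Eqs.~(\ref{laws})--(\ref{ratio}) give $1/\bar v\ge e^{4/5}$ and
$\Lambda>3/2$ at $\bar r=r_1$. Fix $\kappa$, $\gamma$ and a sufficiently large
$a_0$, and let $E_0\to0$. By Eq.~(\ref{par}),
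$\lambda^{-1}\ln(1/\delta)\to1$. The point where $\eta=c/\lambda$ therefore tends
to the root $s_*$ of
\begin{equation}
\Lambda(s_*)=1,
\end{equation}
which lies inside the interval and depends on neither $\kappa$ nor $c$. By
Theorem~\ref{th2}, the ellipticity at any fixed $s<s_*$ is exponentially small in
$\lambda$, while at the end of the stage it is of order $1/\lambda$. For
$a_0\to\infty$, Eq.~(\ref{ratio}) gives $5/11\le1/\bar v(s_*)-1\le135/169$. Thus,
for large $a_0$ and small $E_0$, the circular stage ends at a field $E_*$ with
\begin{equation}\label{thr}
0.55<E_*/E_0<0.69 .
\end{equation}
The integral (\ref{time}) is dominated by its upper limit, so that
$\ln t=\pi/E+O(\ln\lambda)$ at fixed $0<s<s_*$. To exponential accuracy, the
ellipticity therefore grows as a power of time, with the local exponent
$\Gamma_2/|\Gamma_0|$ bounded in Eq.~(\ref{ratio}).

\section{Conclusion and discussion}\label{concl}

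We have derived the damping, the frequency up-shift and the change of
polarization of a relativistic wave that creates pairs, effects that were found
numerically in Ref.~\cite{BFP}. For all initial data the field decays as
$1/\ln t$. A slowly damped circular wave follows a curve in the space of field,
frequency and density which does not depend on the production rate. In the
ultrarelativistic limit this curve is given by Eqs.~(\ref{laplace}) and
(\ref{v2}).

The circular wave is unstable. Two opposite bunches of pairs deform the well in
such a way that the field is largest when new pairs are added to the same
bunches. The exponential dependence of the Schwinger rate on the field makes this
feedback strong. Slower damping reduces the seed but increases the gain, and the
two effects balance at the finite field ratio (\ref{thr}). The result agrees
qualitatively with the ellipse of fixed orientation and the two bunches reported
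in Ref.~\cite{BFP}.

The constants in Theorem~\ref{th2} may depend on $a_0$ and have not been
evaluated. Equation (\ref{thr}) is therefore an asymptotic statement, with the
weak-field limit taken first. After the circular stage we have only the bounds of
Theorem~\ref{th1}. All our results refer to the model (\ref{vlasov}), whose
locally constant rate loses its physical validity once the amplitude is no longer
relativistic. The model also omits spatial inhomogeneity and radiation, and
radiative cascades can dominate in rotating laser fields
\cite{cascade,Beverido}.

\section*{Appendix: Proof of Theorem \ref{th2}}

We combine a normal form near a periodic orbit \cite{Arnold} with the
near-identity transformations of averaging theory \cite{SVM}, treating the well
$V$ as a dynamical variable. The constants $C$, and those in $O(\cdot)$, depend
only on $a_0$, $\gamma$ and $s_1$. A prime denotes $d/d\theta$, and barred
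quantities are taken at the current value of $s$.

\emph{1. Equations in the angle.}
Let $\mathcal B$ be the Banach space of real functions of $\xi$ that have a bounded
holomorphic extension to
$\{\xi\in\mathbb C^2:|{\rm Re}\,\xi|<2,\ |{\rm Im}\,\xi|<\mu/2\}$, with the supremum
norm. It contains $V_0$, and the map $x\mapsto k(\cdot-x)\in\mathcal B$ is smooth.
By Cauchy's estimates, $V(x)$ is a smooth function of $(V,x)$ for $|x|<2$. For
$f=\sum f_n(\rho)e^{in\psi}$ in $\mathcal B$, the values of $f_n$ and of its
derivatives at $\bar r$ are $O(\|f\|)$ and decay faster than any power of $n$. The
norms of $k_ne^{in\psi}$ also decay faster than any power. All series below
therefore converge absolutely.

Put $p=dr/d\tau$ and $M=r^2d\theta/d\tau$. Energy conservation gives
$v^2=2[\hat H-V(x)]$ and $M=r(v^2-p^2)^{1/2}$. Equations (\ref{scaled}) become
\begin{equation}\label{theta}
r'=-\partial_pM,\qquad p'=\partial_rM-\frac{\epsilon\mu p}{v^2},\qquad
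V'=\epsilon\,k(\cdot-x),\qquad s'=\epsilon\equiv\frac{\delta W(v)r^2}M .
\end{equation}

\emph{2. Motion in a frozen well.}
For $\epsilon=0$ this is a Hamiltonian system in $(r,p)$ that is $2\pi$-periodic in
$\theta$. Write $V=\bar V+f$ and $\varrho=r/\bar r-1$. To first order,
\begin{equation}\label{lin}
\varrho'=\frac p{\bar v},\qquad
\varrho''+\bar\nu^2\varrho=-\frac{2f+\rho f_\rho}{\bar v^2},\qquad
\frac v{\bar v}-1=-\varrho-\frac f{\bar v^2},
\end{equation}
with $f$ evaluated at $\bar re^{i\theta}$.

Since $\sqrt3<\bar\nu<2$, none of $\bar\nu$, $2\bar\nu$ and $3\bar\nu$ is an integer.
By the implicit function theorem, for every $V$ near the compact curve
$\bar V([0,s_1])$ there is a unique periodic solution near the circle, and it is
smooth in $V$. Its monodromy matrix has unit determinant and trace in $(-2,2)$. The
multipliers are thus $e^{\pm2\pi i\nu(V)}$, with $\nu(V)$ real and close to
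$\bar\nu$.

We apply the Floquet transformation and remove the quadratic terms, for which the
divisors are $\nu-n$ and $3\nu-n$. This gives a smooth complex coordinate
$\zeta(V,\theta,r,p)$, periodic in $\theta$ and vanishing on the periodic solution,
in which $\zeta'=i\nu(V)\zeta+O(|\zeta|^3)$. We normalize it so that
$\zeta=\varrho-ip/(\bar\nu\bar v)$ to first order when $f=0$. None of these objects
depends on $\lambda$ or $\delta$.

Define
\[
\bar\epsilon=\delta W(\bar v)/\bar\Omega,\qquad
d=\|f\|+|\zeta|+\bar\epsilon,\qquad D=d+\lambda^2d^2 .
\]
Since $\bar v\le1$, we have $\bar\epsilon\le C\delta$. Also
$\bar\epsilon_s=O(\lambda\bar\epsilon)$ and
$\bar\epsilon_{ss}=O(\lambda^2\bar\epsilon)$. Equation (\ref{lin}) gives
\begin{equation}\label{g}
\frac v{\bar v}-1=g(f,\zeta)+O(d^2),\qquad
g(f,\zeta)=-{\rm Re}\,\zeta+\sum_n\ell_n[f_n]e^{in\theta}.
\end{equation}
For the full system (\ref{theta}),
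\begin{equation}\label{zeta}
\zeta'=i\nu(V)\zeta+O(|\zeta|^3)+\epsilon Y(V,\theta,\zeta),\qquad Y=S+O(d),
\end{equation}
where $Y$ is smooth and independent of $\lambda$ and $\delta$. To obtain its value,
insert $f=k(\cdot-\bar re^{i\theta})$ in Eq.~(\ref{lin}). At the same angle
$\theta$, the periodic response is $\varrho=-S$ and $p=0$. At fixed $(r,p)$ the
coordinate $\zeta$ therefore changes by $+S$. The friction term in
Eq.~(\ref{theta}) contributes $O(p)=O(d)$ to $Y$.

We shall work on an interval of $\theta$, within the range of the theorem, on which
\begin{equation}\label{boot}
\lambda d\le c_0,\qquad|\zeta|^2\le\bar\epsilon ,
\end{equation}
where $c_0$ is small and $\lambda$ is large. The constants $C$ do not depend on
$c_0$. Initially $f=\zeta=0$ and $d=\delta$, so that (\ref{boot}) holds strictly if
$c<c_0$. Under (\ref{boot}),
\begin{equation}\label{eps}
\epsilon=\bar\epsilon\,[1+(\lambda/\bar v)\,g(f,\zeta)+O(D)] .
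\end{equation}
Differentiating the definition of $\epsilon$ at fixed $\theta$, we also find that its
derivative in $V$ is $O(\lambda\bar\epsilon)$. Its derivative in $\zeta$ is the map
$-(\lambda\bar\epsilon/\bar v)\,{\rm Re}$, up to $O(\bar\epsilon(1+\lambda^2d))$.

\emph{3. Free oscillations.}
For frozen $V$, let $\zeta_*(V,\theta)$ be the periodic solution of
$\partial_\theta\zeta_*=i\nu(V)\zeta_*+(\epsilon Y)|_{\zeta=0}$. Then
\begin{equation}\label{zs}
\zeta_*=i\bar\epsilon S/\bar\nu+O(\lambda\bar\epsilon d),
\end{equation}
and its derivative in $V$ is $O(\lambda\bar\epsilon)$. Put $z=\zeta-\zeta_*$ and
$\beta=\lambda\bar\epsilon S/\bar v>0$. Using $V'=O(\bar\epsilon)$ and
$|\zeta|^3\le\bar\epsilon|\zeta|$, we obtain from Eq.~(\ref{zeta})
\begin{equation}\label{z}
z'=i\nu(V)z-\beta\,{\rm Re}\,z
+O\big(\bar\epsilon(1+\lambda^2d)|z|+\lambda\bar\epsilon^2\big).
\end{equation}
The quantity $I=|z|^2+(\beta/2\bar\nu)\,{\rm Im}\,z^2$ is close to $|z|^2$, because
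$\beta=O(c_0)$. It satisfies
\[
I'=-\beta|z|^2
+O\big(\bar\epsilon(1+\lambda^2d)|z|^2+\lambda\bar\epsilon^2|z|\big)
\le-\tfrac12\beta I+C\lambda\bar\epsilon^2\sqrt I .
\]
Here we used
$\bar\epsilon(1+\lambda^2d)\le C\beta(\lambda^{-1}+c_0)$. Thus $I$ decreases whenever
$\sqrt I>C\delta$. Since $z(0)=O(\delta)$, we conclude that
\begin{equation}\label{zb}
|\zeta|\le C\delta .
\end{equation}

\emph{4. Deformation of the well.}
By Eqs.~(\ref{circ}) and (\ref{theta}), $f'=\epsilon[\tilde k+O(d)]$. Here
\[
\tilde k=\sum_{n\ne0}k_n(\rho,\bar r)e^{in(\psi-\theta)}=\partial_\theta\chi,\qquad
\chi=\sum_{n\ne0}\frac in\,k_n(\rho,\bar r)e^{in(\psi-\theta)} .
\]
Put $h=f-\bar\epsilon\chi$. We have $g(\chi,0)=\sum_{n\ne0}i\Gamma_n/n=0$, because
$\Gamma_n$ is even in $n$. Together with Eq.~(\ref{zs}), this gives
$g(f,\zeta)=g(h,z)+O(\lambda\bar\epsilon d)$. Equation (\ref{eps}) then yields
\begin{equation}\label{h}
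h'=\bar\epsilon\,\big[(\lambda/\bar v)\,g(h,z)\,\tilde k-\bar\epsilon_s\chi\big]
+O(\bar\epsilon D).
\end{equation}

Freeze $s$ and $h$, and let $z$ rotate as $e^{i\bar\nu\theta}$. The square bracket is
then a sum of harmonics with frequencies $n$ and $n\pm\bar\nu$. Its part of zero
frequency is $(\lambda/\bar v)\sum_{n\ne0}\ell_n[h_n]k_ne^{in\psi}$. All other
frequencies are bounded away from zero. Let $\Phi(s,\theta,h,z)$ be the termwise
primitive of those other harmonics. It is affine in $(h,z)$, with linear part
$O(\lambda)$, and it obeys $\Phi=O(\lambda d)$ and $\Phi_s=O(\lambda^2d)$.

Along the exact solution, Eqs.~(\ref{h}) and (\ref{z}) give
$h'=O(\lambda\bar\epsilon d)$ and $z'-i\bar\nu z=O(d^2+\lambda\bar\epsilon d)$. Since
$\bar\epsilon\le d$, the derivative $(\bar\epsilon\Phi)'$ equals the oscillating part
of Eq.~(\ref{h}) up to $O(\lambda^2\bar\epsilon d^2)$. We put
\[
F=h-\bar\epsilon\Phi,\qquad b_n=\ell_n[F_n],\qquad b=b_2,
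\]
so that $F-h=O(\lambda\bar\epsilon d)$ and $F-f=O(\bar\epsilon)$. Dividing by
$s'=\bar\epsilon[1+O(\lambda d)]$, we obtain
\begin{equation}\label{F}
\frac{dF}{ds}=\frac\lambda{\bar v}\sum_{n\ne0}b_nk_ne^{in\psi}+O(D),\qquad
\frac{db_n}{ds}=\frac{\lambda\Gamma_n}{\bar v}\,b_n+e_n\quad(n\ne0),
\end{equation}
with $\sum|e_n|\le CD$, and $db_0/ds=O(D)$. The initial value is
$F=-\delta\chi+O(\lambda\delta^2)$. In particular,
\begin{equation}\label{seed}
b(0)=-\tfrac i2\,\delta\,\Gamma_2(0)+O(\lambda\delta^2),\qquad
b_0(0)=O(\lambda\delta^2).
\end{equation}
Since $\lambda\delta\le c_0$ is small, $|b(0)|$ is comparable to $\delta$.

\emph{5. Growth of the second harmonic.}
Let $\Gamma_*=\sup_{n\ne0,\pm2}|\Gamma_n|$. The $\Gamma_n$ tend to zero uniformly in
$s$, so (\ref{cond}) gives $\Gamma_2-\Gamma_*\ge3\Delta$ for some constant
$\Delta>0$. Put $B=\sum_{n\ne0,\pm2}|b_n|$ and $P=B+\vartheta\|F\|$. For a
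sufficiently small fixed $\vartheta>0$, Eq.~(\ref{F}) gives
\[
\frac{dP}{ds}\le\frac\lambda{\bar v}\big[(\Gamma_*+\Delta)P+\Delta|b|\big]+CD .
\]
Derivatives of norms are understood as upper right derivatives. By
Eq.~(\ref{seed}), we can fix a constant $A\ge1$ such that $P(0)<A|b(0)|$.

As long as $P\le A|b|$ and $|b|\ge|b(0)|/2$, Eq.~(\ref{zb}) shows that $d$ is
comparable to $|b|$. Then
\begin{equation}\label{lnb}
\frac{d\ln b}{ds}=\frac{\lambda\Gamma_2}{\bar v}+O(1+\lambda^2|b|).
\end{equation}
The remainder is $O(1+\lambda c_0)$, so $|b|$ increases at a rate of at least
$\lambda/C$. On the boundary $P=A|b|$,
\[
\frac d{ds}\ln\frac P{|b|}\le-\lambda\Delta+C(1+\lambda c_0)<0 .
\]
Both inequalities therefore persist. The growth of $|b|$ implies
$\int\lambda^2|b|\,ds\le C\lambda|b|\le C$. Integrating Eq.~(\ref{lnb}), we find
$\eta/C\le|b|\le C\eta$, and hence $d\le C\eta$. The imaginary part of
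Eq.~(\ref{lnb}), multiplied by $s'=O(\delta)$, gives the bound on $\arg b$. This
proves (\ref{grow}) under the assumption (\ref{boot}).

We now remove that assumption. If $c$ is small compared with $c_0$, then
$\lambda d\le Cc<c_0$. Next, $\Gamma_2>|\Gamma_0|$ implies
$1/\bar v-1\le\Lambda$. Therefore
\[
\bar\epsilon\ge\frac{\delta e^{-\lambda\Lambda}}C=\frac{\delta^2}{C\eta}
\ge\frac{\lambda\delta^2}{Cc},
\]
which exceeds $|\zeta|^2$ for large $\lambda$ by Eq.~(\ref{zb}). Both inequalities
(\ref{boot}) are thus strict. By continuity they hold throughout the range of the
theorem.

The first estimate in (\ref{err}) follows from $d\le C\eta$. The second follows from
$d\tau/ds=1/[\delta W(v)]$ and $W(v)=W(\bar v)[1+O(\lambda\eta)]$, since $\eta$ is
increasing. Finally, Eqs.~(\ref{F}) and (\ref{lnb}) give
\[
\frac d{ds}\frac B{|b|}\le-\lambda\Delta\frac B{|b|}+C(1+\lambda^2\eta),
\qquad\text{so that}\qquad
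B\le C|b|\big(e^{-\lambda\Delta s}+\lambda^{-1}+\lambda\eta\big).
\]
Integration of $db_0/ds=O(D)$ gives $|b_0|\le C\eta(\lambda^{-1}+\lambda\eta)$. By
Eqs.~(\ref{g}) and (\ref{zb}),
$v/\bar v-1=\sum_nb_ne^{in\theta}+O(\delta+\eta^2)$. Here $b_{-2}$ is the complex
conjugate of $b$, and $\delta\le\eta e^{-\lambda s/C}$. This is
Eq.~(\ref{ell}). \qed

\end{document}
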